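\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\ctw}{ctw}
\DeclareMathOperator{\mim}{mim}
\DeclareMathOperator{\mimsup}{mimsup}
\DeclareMathOperator{\him}{him}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\homo}{\textup{\textsc{Hom}}(H)}

\title{Short Proofs of the Mimsup Bounds for Graph Homomorphism\\
Parameterized by Cutwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a fixed graph $H$, the problem $\homo$ asks whether the vertices of an
input graph $G$ can be mapped to those of $H$ so that edges go to edges.
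Groenland, Mannens, Nederlof, Piecyk, and Rz\k{a}\.zewski showed that, for
every non-bipartite projective core $H$, an algorithm with running time
$(\mimsup(H)-\eps)^{\ctw(G)}|V(G)|^{\Oh(1)}$ would refute the Strong
Exponential Time Hypothesis, and they proved a companion bound under the
Exponential Time Hypothesis. Here $\ctw$ denotes cutwidth and $\mimsup(H)$ is
the growth rate of induced matchings in the Kronecker powers of the adjacency
matrix of $H$. Their proof passes through three reductions and the structure
theory of list homomorphisms.

We prove both bounds by one direct reduction from satisfiability, using
nothing beyond the definitions. Each clause becomes a direct power of $H$, and
these powers are joined by bundles of edges. We also obtain
\begin{itemize}
\item the same lower bound under the weaker Primal Pathwidth SETH, and
\item a simpler version of the accompanying algorithm, in which representative
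sets are found by plain branching.
\end{itemize}
\end{abstract}

\section{Introduction}

Many \textsf{NP}-hard graph problems can be solved in time $c^k n^{\Oh(1)}$ on
$n$-vertex graphs of width $k$. A line of work begun by Lokshtanov, Marx, and
Saurabh~\cite{LMS} seeks the best constant $c$ for each problem and each notion
of width. Graph homomorphisms allow this question to be asked for a whole
family of problems at once. For a fixed simple graph $H$, the problem $\homo$
asks whether an input graph $G$ has an edge-preserving map to $H$. Taking
$H=K_q$ gives $q$-\textsc{Coloring}, and the problem is \textsf{NP}-hard for
every non-bipartite $H$~\cite{HN90}. The sharpest lower bounds concern
\emph{projective cores}, a class that contains almost all
graphs~\cite{HN92,LN}. For these, the best constant has been determined, under
the Strong Exponential Time Hypothesis (SETH), for treewidth~\cite{OR} and for
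clique-width~\cite{GHKOS}.

Cutwidth behaves differently. Jansen and Nederlof~\cite{JN} gave a randomized
algorithm for $q$-\textsc{Coloring} with base $2$ for every $q$, while Piecyk
and Rz\k{a}\.zewski~\cite{PR} showed that large induced matchings in $H$ force
a large base. Groenland, Mannens, Nederlof, Piecyk, and
Rz\k{a}\.zewski~\cite{GMNPR} then proposed the parameter
\[
\mimsup(H)=\limsup_{k\to\infty}\mim(A_H^{\otimes k})^{1/k},
\]
where $A_H$ is the adjacency matrix of $H$ and $\mim$ is the order of a largest
permutation submatrix. They conjectured that it is the right base for
projective cores and proved the lower bound, together with a version under the
Exponential Time Hypothesis (ETH).

\begin{theorem}[{\cite[Theorem 1.1]{GMNPR}}]\label{thm:main}\leavevmode
\begin{enumerate}
\item If the ETH holds, then there is $\delta>0$ such that for no non-bipartite
projective core $H$ can $\homo$ be solved in time
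$\mimsup(H)^{\delta\cdot\ctw(G)}\cdot|V(G)|^{\Oh(1)}$.
\item If the SETH holds, then for no non-bipartite projective core $H$ and no
$\eps>0$ can $\homo$ be solved in time
$(\mimsup(H)-\eps)^{\ctw(G)}\cdot|V(G)|^{\Oh(1)}$.
\end{enumerate}
\end{theorem}

The proof in~\cite{GMNPR}, which is the only one we know of, starts from
Lampis's lower bound for constraint satisfaction~\cite{Lampis20}. It reduces
that problem to list homomorphism into the bipartite double cover of $H$, then
to list homomorphism into $H$, and finally to $\homo$. The first step uses five
kinds of gadgets, four of which come from the structural results
of~\cite{OPR,PR}. The last step uses a characterization of projective graphs by
Larose and Tardif~\cite{LT}.

\subsection*{Our contribution.}
We give a short, self-contained proof of Theorem~\ref{thm:main} that needs none
of these ingredients. It rests on two observations.

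First, let $R$ be the set of satisfying assignments of a clause. By the
definition of a projective core, a homomorphism from the direct power $H^R$ to
$H$ is a choice of one element of $R$ and one automorphism of $H$. So $H^R$ is
already a clause gadget.

Second, an induced matching in $A_H^{\otimes k}$ lets two gadgets compare their
choices across $k$ edges. Their unknown automorphisms could spoil the
comparison, but $2|E(H)|$ further edges force the two automorphisms to agree.
This overhead does not depend on $k$, so it disappears in the limit that
defines $\mimsup(H)$. We call the resulting bundle of edges a \emph{wire}. Our
instance consists of direct powers and wires and nothing else.

\paragraph{Weaker Hypotheses.}
Preprints from October 2026 announce that the ETH, and hence the SETH, is
false; see~\cite{OpenAI} and the discussion in~\cite{GMOPRZ}. If they are
correct, the hypotheses of Theorem~\ref{thm:main} fail, and its content lies in
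the reduction behind it. We make no use of these announcements, and we state
the reduction unconditionally (Lemma~\ref{lem:reduction}). A small change lets
it start from the Primal Pathwidth SETH (pw-SETH) of Lampis~\cite{Lampis25}.
This hypothesis follows from the version of the SETH with unbounded clause
size, which to our knowledge has not been refuted.

\begin{theorem}\label{thm:pw}
The second part of Theorem~\ref{thm:main} holds with the pw-SETH in place of
the SETH.
\end{theorem}

\paragraph{Representative Sets.}
The lower bound is accompanied in~\cite{GMNPR} by an algorithm, which shrinks
the tables of a dynamic program by deleting one redundant entry at a time. We
show that the entries to keep can be selected directly, by branching in the
style of Monien~\cite{Monien}. This gives a shorter proof
of~\cite[Theorem 1.4]{GMNPR} and replaces the factor $|V(H)|^4$ there by
$|V(H)|^2$. The proof is independent of that of Theorem~\ref{thm:main}.

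\begin{theorem}\label{thm:alg}
Given graphs $G$ and $H$ and an ordering of $V(G)$ of width $k\geq1$, one can
test whether $G$ has a homomorphism to $H$ in time
$\Oh(k^{2k\cdot\mimsup(H)}\cdot|V(H)|^2\,|V(G)|)$.
\end{theorem}

\paragraph{Comparison With Earlier Reductions.}
Direct powers are a classical way to define
relations~\cite{Geiger,JCG,LT}, and taking one power per constraint is the
long-code reduction familiar from promise constraint
satisfaction~\cite{BBKO}. The closest uses for $\homo$ are the gadgets for
binary relations of Okrasa and Rz\k{a}\.zewski~\cite{OR} and of Ganian et
al.~\cite{GHKOS}. Grouping variables into blocks is standard~\cite{LMS}.
Passing values through an induced matching is due to~\cite{PR} and, for
Kronecker powers, to~\cite{GMNPR}. The latter proof, following~\cite{PR}, also
aligns automorphisms, by threading a chain of copies of $H$ through the whole
instance. Our contribution is to build this alignment into each wire and to
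attach the wires directly to the powers, which makes lists and all the
intermediate gadgets unnecessary.

\paragraph{Organization.}
Section~\ref{sec:prel} fixes the definitions. Theorems~\ref{thm:main}
and~\ref{thm:pw} are proved in Section~\ref{sec:lower}, and
Theorem~\ref{thm:alg} in Section~\ref{sec:algo}. Section~\ref{sec:conc}
describes what the short proofs leave uncovered.

\section{Preliminaries}\label{sec:prel}

Graphs are finite and have no loops. We write $u\sim w$ for adjacency and $N(u)$
for the neighborhood of $u$. We let $[n]=\{1,\ldots,n\}$, and logarithms are
binary.

\paragraph{Homomorphisms and cutwidth.}
A map $f:V(G)\to V(H)$ is a \emph{homomorphism} if $u\sim w$ implies
$f(u)\sim f(w)$. We write $G\to H$ when one exists. The $i$-th \emph{cut} of an
ordering $v_1,\ldots,v_n$ of $V(G)$ consists of the edges between
$\{v_1,\ldots,v_i\}$ and the other vertices. The \emph{width} of the ordering
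is the largest size of a cut, and $\ctw(G)$ is the least width of an ordering.

\paragraph{Direct powers and projective cores.}
For a finite non-empty set $R$, the vertices of the \emph{direct power} $H^R$
are the maps $x:R\to V(H)$, and $x\sim y$ if $x(\rho)\sim y(\rho)$ for all
$\rho\in R$. Each \emph{projection} $x\mapsto x(\rho)$ is a homomorphism to
$H$. We write $H^k$ for $H^{[k]}$; its adjacency matrix is $A_H^{\otimes k}$.
Automorphisms of $H$ act on tuples coordinatewise.

The graph $H$ is a \emph{core} if all homomorphisms from $H$ to itself are
automorphisms. As in~\cite{GMNPR}, it is \emph{projective} if, for $k\geq2$,
each homomorphism from $H^k$ to $H$ is a projection followed by an
automorphism.\footnote{The definition in~\cite{LT} asks that the homomorphisms
with $f(u,\ldots,u)=u$ for all $u$ be projections. For a core this is
equivalent: $u\mapsto f(u,\ldots,u)$ is always an automorphism, and we can
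compose $f$ with its inverse.} Together, the two definitions say that a
projective core has the following property for every finite non-empty $R$.
\begin{enumerate}[(P)]
\item Every homomorphism from $H^R$ to $H$ has the form
$x\mapsto\alpha(x(\rho))$ for some $\rho\in R$ and some automorphism $\alpha$
of $H$.
\end{enumerate}

\paragraph{Mimsup.}
Let $H$ be non-bipartite. An \emph{induced matching} of size $q$ in
$A_H^{\otimes r}$ consists of tuples $a_1,\ldots,a_q$ and $b_1,\ldots,b_q$ in
$V(H)^r$ such that $a_i\sim b_j$ if and only if $i=j$. Writing $m_r$ for the
largest such $q$, we have $\mimsup(H)=\limsup_r m_r^{1/r}$. If $uw$ is an edge,
then each tuple in $\{u,w\}^r$ has exactly one neighbor in that set. Hence
$m_r\geq2^r$ and $\mimsup(H)\geq2$.

\paragraph{Complexity hypotheses.}
Let $d$-SAT be satisfiability for CNF formulas $\Phi$ with $n$ variables and at
most $d$ literals per clause. The ETH states that for some $s>0$, $3$-SAT
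cannot be solved in time $2^{sn}|\Phi|^{\Oh(1)}$. The SETH states that for
every $s<1$ there is $d$ such that $d$-SAT cannot be solved in that
time~\cite{IP}.

A \emph{path decomposition} of $\Phi$ is a sequence of sets of variables,
called \emph{bags}, such that the variables of each clause lie together in some
bag and the bags containing any one variable are consecutive. The
pw-SETH~\cite{Lampis25} states that for no $s<1$ can $3$-SAT be solved in time
$2^{sp}|\Phi|^{\Oh(1)}$, given a path decomposition with bags of size at
most~$p$.

\section{Lower bounds by a direct reduction}\label{sec:lower}

Both parts of Theorem~\ref{thm:main} come from the following statement.

\begin{lemma}\label{lem:reduction}
Let $H$ be a non-bipartite projective core, let $1<\lambda<\mimsup(H)$, and let
$d\in\mathbb N$. There are a constant $c$ and a polynomial-time algorithm that,
given an instance $\Phi$ of $d$-SAT with $n$ variables, constructs a graph $G$
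and an ordering of $V(G)$ such that
\begin{enumerate}[(1.)]
\item $G\to H$ if and only if $\Phi$ is satisfiable, and
\item the ordering has width at most $n/\log\lambda+c$.
\end{enumerate}
\end{lemma}

We first deduce the theorem, and then construct the wires and the reduction.

\subsection{Proof of Theorem~\ref{thm:main}, assuming
Lemma~\ref{lem:reduction}}\label{sec:deduce}

Let $\mu=\mimsup(H)\geq2$, and suppose that $\homo$ can be solved in time
$\gamma^{\ctw(G)}|V(G)|^{\Oh(1)}$ for some $\gamma>1$. By
Lemma~\ref{lem:reduction}, for all $1<\lambda<\mu$ and all $d$ we can solve
$d$-SAT in time
\begin{equation}\label{eq:time}
2^{(\log\gamma/\log\lambda)\,n}\cdot|\Phi|^{\Oh(1)}.
\end{equation}
For the first part, take $s$ from the ETH and put $\delta=s/2$, which does not
depend on $H$. With $\gamma=\mu^\delta$ and $\lambda=\sqrt\mu$ we have
$\log\gamma/\log\lambda=s$, contradicting the ETH. For the second part we may
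assume $\eps<1$. With $\gamma=\mu-\eps$ and $\lambda=\mu-\eps/2$, the ratio
$\log\gamma/\log\lambda$ is below $1$ and does not depend on $d$, contradicting
the SETH.\qed

\medskip
Since the reduction supplies the ordering, the same bounds apply to algorithms
that receive an ordering and are measured by its width.

\subsection{Wires}

The next lemma encodes $\ell$-bit strings so that $k$ edges test two strings
for equality, whatever automorphisms are applied at the two ends.

\begin{lemma}\label{lem:wire}
Let $H$ be a non-bipartite core and let $1<\lambda<\mimsup(H)$. There are
positive integers $k,\ell$ with $k/\ell\leq1/\log\lambda$ and maps
$a,b:\{0,1\}^\ell\to V(H)^k$ such that, for all $s,s'\in\{0,1\}^\ell$ and all
automorphisms $\alpha,\beta$ of $H$:
\begin{enumerate}[({W}1.)]
\item $a(s)\sim b(s)$;
\item if $\alpha(a(s))\sim\beta(b(s'))$, then $s=s'$.
\end{enumerate}
\end{lemma}

\begin{proof}
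Let $(u_1,w_1),\ldots,(u_e,w_e)$ be all the ordered pairs of adjacent vertices
of $H$. As $\lambda<\limsup_r m_r^{1/r}$, there is an $r$ with
$m_r\geq2\lambda^{e+r}$. Put $k=e+r$ and $\ell=\lfloor\log m_r\rfloor$. Then
$2^\ell\geq\lambda^k$, that is, $k/\ell\leq1/\log\lambda$. Take an induced
matching $(a_s,b_s)_{s\in\{0,1\}^\ell}$ in $A_H^{\otimes r}$ and define, by
concatenation,
\[
a(s)=(u_1,\ldots,u_e,a_s),\qquad b(s)=(w_1,\ldots,w_e,b_s).
\]
Property (W1.) is immediate.

Suppose that $\alpha(a(s))\sim\beta(b(s'))$. The first $e$ coordinates say that
$\alpha(u)\sim\beta(w)$ whenever $u\sim w$. So for each vertex $u$, the map
that agrees with $\alpha$ at $u$ and with $\beta$ elsewhere is a homomorphism
from $H$ to itself. It is a bijection because $H$ is a core. Two bijections
cannot differ at exactly one point, so $\alpha(u)=\beta(u)$. Thus
$\alpha=\beta$. Applying $\alpha^{-1}$ to the last $r$ coordinates gives
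$a_s\sim b_{s'}$, and hence $s=s'$.
\end{proof}

\subsection{The reduction}\label{sec:construction}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Fix $k,\ell,a,b$ from Lemma~\ref{lem:wire}; they depend only on $H$ and
$\lambda$. Let $C_1,\ldots,C_m$ be the clauses of $\Phi$, which we may assume
to be non-empty. After adding fewer than $\ell$ dummy variables, split the
variables into $\lceil n/\ell\rceil$ \emph{blocks} of size $\ell$. We view an
assignment to a block as a string in $\{0,1\}^\ell$. A clause \emph{uses} a
block if it contains one of its variables.

\paragraph{Clause gadgets.}
Let $S_j$ be the union of the blocks used by $C_j$, and let $R_j$ be the set of
assignments to $S_j$ that satisfy $C_j$. Then $1\leq|R_j|\leq2^{d\ell}$. We
start with the disjoint union of the graphs
\[
G_j=H^{R_j},\qquad j\in[m].
\]
Each has at most $D=|V(H)|^{2^{d\ell}}$ vertices, which is a constant.

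\paragraph{Connecting the gadgets.}
For each block $B$, go through the clauses that use $B$ in order. Whenever
$C_i$ is followed by $C_j$ in this list, add a \emph{wire}: for each $t\in[k]$,
join the vertices
\begin{equation}\label{eq:wire}
\big(\rho\mapsto a(\rho|_B)_t\big)\in V(G_i)
\qquad\text{and}\qquad
\big(\rho\mapsto b(\rho|_B)_t\big)\in V(G_j)
\end{equation}
by an edge, unless they are already joined. The resulting graph is $G$, and it
is built in polynomial time.

\paragraph{Correctness.}
Suppose that an assignment $\sigma$ satisfies $\Phi$. Map each $G_j$ to $H$ by
the projection $x\mapsto x(\sigma|_{S_j})$. The two vertices
in~\eqref{eq:wire} go to $a(\sigma|_B)_t$ and $b(\sigma|_B)_t$, which are
adjacent by (W1.). Hence $G\to H$.

Conversely, take a homomorphism from $G$ to $H$. By (P), its restriction to
$G_j$ is $x\mapsto\alpha_j(x(\rho_j))$ for some $\rho_j\in R_j$ and some
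automorphism $\alpha_j$. The $k$ edges~\eqref{eq:wire} of a wire are preserved,
which means that
\[
\alpha_i\big(a(\rho_i|_B)\big)\sim\alpha_j\big(b(\rho_j|_B)\big).
\]
By (W2.), $\rho_i|_B=\rho_j|_B$. The wires of a block link all the clauses that
use it, so the assignments $\rho_1,\ldots,\rho_m$ agree wherever they overlap.
Their union satisfies every clause.

\paragraph{Cutwidth.}
List the vertices of $G_1$, then those of $G_2$, and so on. Consider the cut
just after a vertex of $G_j$. It contains at most $D^2$ edges of $G_j$ and no
edge of any other gadget. A wire from $G_i$ to $G_{i'}$ can meet the cut only
if $i\leq j\leq i'$. There are at most two such wires for each of the at most
$d$ blocks used by $C_j$, and at most one for every other block. The width is
therefore at most
\[
k\big(\lceil n/\ell\rceil+d\big)+D^2\;\leq\;\frac{n}{\log\lambda}+k(d+1)+D^2.
\qedhere
\]
\end{proof}

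This completes the proof of Theorem~\ref{thm:main}.

\subsection{Starting from formulas of small pathwidth}

The width above is governed by the number of blocks. Given a path
decomposition, we can use fewer blocks, because variables that never share a
bag can take turns in the same position of a wire.

\begin{lemma}\label{lem:pw}
If $\Phi$ is given with a path decomposition whose bags have size at most $p$,
then Lemma~\ref{lem:reduction} holds with width at most $p/\log\lambda+c$.
\end{lemma}

\begin{proof}
Choose for each clause $C_j$ a bag $W_j$ containing its variables. Number the
clauses so that $W_1,\ldots,W_m$ follow the order of the decomposition, with
repetitions allowed.

We split the variables into $\lceil p/\ell\rceil$ blocks, now of any size, so
that each block has at most $\ell$ variables in each bag. To do so, process the
variables in the order of their first bags. When $v$ is processed, the earlier
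variables that share a bag with $v$ all lie in its first bag, so there are
fewer than $p$ of them. Put $v$ in a block that contains fewer than $\ell$ of
them.

Now repeat the construction of Section~\ref{sec:construction} with two changes.
\begin{itemize}
\item The set $S_j$ consists of the variables of $W_j$ that lie in blocks used
by $C_j$. We still have $|S_j|\leq d\ell$.
\item In~\eqref{eq:wire}, the string $\rho|_B$ is replaced by the restriction
of $\rho$ to $B\cap W_i\cap W_j$, written in a fixed order and padded with
zeros to length $\ell$. This set is contained in both $S_i$ and $S_j$.
\end{itemize}
As before, a satisfying assignment gives a homomorphism, and a homomorphism
gives assignments $\rho_j\in R_j$ that agree on the variables carried by each
wire. If a variable $v\in B$ occurs in $C_i$ and $C_j$ with $i<j$, then it lies
in all of $W_i,\ldots,W_j$. So every wire of $B$ between $G_i$ and $G_j$
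carries $v$, and $\rho_i(v)=\rho_j(v)$. Giving each variable this common value
satisfies $\Phi$. The width is bounded as before, with $\lceil p/\ell\rceil$
blocks in place of $\lceil n/\ell\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pw}]
Argue as for the second part in Section~\ref{sec:deduce}, with $d=3$ and
Lemma~\ref{lem:pw}. This gives the running time~\eqref{eq:time} with $p$ in
place of $n$, contradicting the pw-SETH.
\end{proof}

\section{Computing representative sets by branching}\label{sec:algo}

In this section $H$ is part of the input and has $h$ vertices. If $H$ is
bipartite, it suffices to check whether $G$ is bipartite (or edgeless, if $H$
has no edge). If $H$ is not bipartite and $k=1$, then $G$ is a forest and
$G\to H$. So let $H$ be non-bipartite and $k\geq2$.

We use two notions from~\cite{GMNPR}. A subset $\cA'$ of $\cA\subseteq V(H)^r$
\emph{represents} $\cA$ if every tuple with a neighbor in $\cA$ has a neighbor
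in $\cA'$. (For $r=0$, the empty tuple counts as its own neighbor.) A
\emph{half-induced matching} of size $t$ consists of vertices $u_1,\ldots,u_t$
and $w_1,\ldots,w_t$ with $u_i\sim w_i$ for all $i$ and $u_i\not\sim w_j$ for
$i<j$. Let $t=\him(H)$ be the largest such size, and put $K=2k^{k(t-1)}$.

\begin{lemma}\label{lem:rep}
Given $0\leq r\leq k$ and a non-empty list $\cA$ of tuples from $V(H)^r$, one
can find at most $K$ of them that represent $\cA$, in time
$\Oh(k^2hK|\cA|)$.
\end{lemma}

\begin{proof}
The procedure $\textsc{Select}(U_1,\ldots,U_r)$ takes subsets of $V(H)$ and
does the following.
\begin{enumerate}
\item Look for $x\in\cA$ with $N(x_i)\cap U_i\neq\emptyset$ for all $i$. If
there is none, return.
\item Select one such $x$. For each $i\in[r]$, make a recursive call with $U_i$
replaced by $U_i\setminus N(x_i)$ and the other sets unchanged.
\end{enumerate}
Each recursive call shrinks a set, so the procedure terminates. We start it
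with every $U_i=V(H)$ and output all selected tuples.

\paragraph{Correctness.}
Suppose that $y$ has a neighbor in $\cA$. A call with
$y\in U_1\times\cdots\times U_r$ selects some tuple $x$, because that neighbor
passes the test in step~1. Either $x\sim y$, or $y_i\notin N(x_i)$ for some $i$
and then $y$ lies in the product of the $i$-th recursive call. Descending from
the initial call, we reach a selected neighbor of $y$.

\paragraph{Size.}
Fix a call that selects a tuple, and a coordinate $i$. Suppose that on the way
to this call, $U_i$ was shrunk $j$ times, by removing $N(u_1),\ldots,N(u_j)$ in
turn. Let $u_{j+1}$ be the $i$-th coordinate of the tuple now selected. By the
test in step~1, each $u_s$ has a neighbor $w_s$ outside
$N(u_1)\cup\cdots\cup N(u_{s-1})$. These vertices form a half-induced matching
of size $j+1$, so $j\leq t-1$. Hence the call has depth at most $k(t-1)$, and
at most $1+k+\cdots+k^{k(t-1)}\leq K$ calls select a tuple. There are at most
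$1+kK$ calls in all, each taking time $\Oh(kh|\cA|)$.
\end{proof}

The next inequality is~\cite[Lemma 7.1]{GMNPR}. We include a variant of its
proof.

\begin{lemma}\label{lem:him}
$\him(H)\leq\mimsup(H)$.
\end{lemma}

\begin{proof}
Take a half-induced matching of size $t$. For $I\in[t]^r$, let
$u_I=(u_{I_1},\ldots,u_{I_r})$, and define $w_I$ likewise. Then $u_I\sim w_I$,
and $u_I\sim w_J$ implies $I\geq J$ in every coordinate. So the tuples $I$ with
any fixed coordinate sum index an induced matching. There are at most $rt$
possible sums, so $m_r\geq t^r/(rt)$. Now take $r$-th roots and let
$r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We use the dynamic program of~\cite{GMNPR}. Let $v_1,\ldots,v_n$ be the
ordering, and write the edges of its $i$-th cut as $x_1y_1,\ldots,x_ry_r$,
where $x_1,\ldots,x_r\in V_i=\{v_1,\ldots,v_i\}$. The \emph{trace} of a
homomorphism $f:G[V_i]\to H$ is $(f(x_1),\ldots,f(x_r))$. We compute families
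$\cF_i$ of at most $K$ such homomorphisms, with the invariant that if $G\to H$,
then some member of $\cF_i$ extends to a homomorphism on $G$. In particular,
$G\to H$ if and only if $\cF_n\neq\emptyset$.

The family $\cF_0$ consists of the empty map. To obtain $\cF_i$, list the at
most $hK$ homomorphisms $G[V_i]\to H$ that extend a member of $\cF_{i-1}$, and
reject if there are none. Apply Lemma~\ref{lem:rep} to their traces and keep
one homomorphism for each selected trace.

To check the invariant, let $g:G\to H$ extend a member of $\cF_{i-1}$. Then
$g|_{V_i}$ is listed, and its trace is adjacent to $(g(y_1),\ldots,g(y_r))$. So
the trace of some $f\in\cF_i$ is also adjacent to this tuple. Using $f$ on
$V_i$ and $g$ elsewhere gives a homomorphism on $G$.

Only the traces need to be stored, since the old trace and the image of $v_i$
determine both whether an extension is valid and what its trace is. Each of the
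$n$ steps thus takes time $\Oh(k^2h^2K^2)\leq\Oh(k^{2kt}h^2)$, and
$t\leq\mimsup(H)$ by Lemma~\ref{lem:him}.
\end{proof}

\section{Conclusion}\label{sec:conc}

\paragraph{Non-projective graphs.}
Our lower bound depends on property (P). The longer route of~\cite{GMNPR} also
gives lower bounds for the \emph{list} homomorphism problem
(\cite[Theorems 6.1 and 6.3]{GMNPR}), for targets that need not be projective
cores. We do not recover those intermediate results.

\paragraph{Directions for further research.}
Representative subsets of size at most $\mimsup(H)^k$ always exist in
$V(H)^k$~\cite{GMNPR}, but the branching in Lemma~\ref{lem:rep} guarantees only
size $2k^{k(\him(H)-1)}$. We do not close this gap, nor do we give an algorithm
that matches Theorem~\ref{thm:main}. In view of Theorem~\ref{thm:pw}, it is
also natural to ask for a converse: would the failure of the pw-SETH give an
algorithm for $\homo$ with base smaller than $\mimsup(H)$?

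\end{document}
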